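\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shW}{\mathscr{W}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
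\newcommand{\red}{{\operatorname{red}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Picard schemes without projectivity]{On the existence of Picard schemes without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Grothendieck's existence theorem for the Picard scheme becomes false if ``projective'' is replaced by ``proper''. Over each algebraically closed field we construct a proper flat morphism from a variety to a normal surface, with geometrically integral and geometrically normal fibers, whose relative Picard functor is not representable by a scheme. Its family of Albanese varieties is not a scheme either. The fibers are local complete intersections, with singular locus of arbitrarily large codimension. In the opposite direction, we prove that the Picard scheme exists for every smooth proper algebraic space with geometrically connected fibers over a regular base of any dimension.
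\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{Picard scheme} was introduced by Grothendieck in 1962. His existence theorem asserts that the relative Picard functor $\Pic_{X/S}$ is representable by a scheme if $X\ra S$ is a \emph{projective} flat morphism of noetherian schemes with \emph{geometrically integral fibers} (\cite{FGAV}, Theorem 3.1). He suggested that it might exist for all proper flat families whose fibers carry only constant functions (loc.\ cit., Remark 5.2). Mumford soon showed that the condition on the fibers cannot be weakened in this way, with a family of conics degenerating to a pair of conjugate lines (\cite{FGAVI}, Section 0). This leaves the other hypothesis:

\medskip
\emph{Let $X\ra S$ be a proper flat morphism of noetherian schemes with geometrically integral fibers. Is $\Pic_{X/S}$ a scheme?}
\medskip

Over fields the answer is yes, by Murre \cite{Murre} and Oort \cite{Oort}. In general the functor is a separated algebraic space, by the work of Artin (\cite{Artin}, Theorem 7.3 and \cite{BLR}, Section 8.4, Theorem 3). It is therefore a scheme if $\dim(S)\leq 1$, according to Anantharaman (\cite{Anantharaman}, Theorem 4.B). Raynaud proved that the dual of an abelian scheme is a scheme, projective or not (\cite{FC}, Chapter I, Theorem 1.9). As far as we know, the general question has remained open.

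The closest negative result is also due to Raynaud. He found torsors $P$ under elliptic curves, over normal local schemes of dimension two, that are algebraic spaces but not schemes (\cite{Raynaud}, Chapter XIII, 3.2). Zomervrucht \cite{Zomervrucht} gave a simpler example over the cone on a plane cubic. Since $P=\Pic^1_{P/S}$, the Picard space of such a torsor is not a scheme, but here the family itself is already non-schematic. One can cover $P$ by a scheme that is finite over it (\cite{LMB}, Theorem 16.6), but this gives no control over flatness or integrality of fibers. We prove that the question has a negative answer:

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
Let $k$ be an algebraically closed field and $c\geq 2$. There is a normal affine surface $S$ over $k$ and a proper flat morphism of varieties $X\ra S$ for which $\Pic_{X/S}$ is not a scheme, and whose geometric fibers are integral normal local complete intersections, smooth outside a closed set of codimension at least $c$.
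\end{maintheorem}

By Anantharaman's result the dimension of $S$ is as small as possible. The family is projective locally in the \'etale topology. It has an Albanese map in the sense of Laurent and Schr\"oer \cite{LS}, and the target $\Alb_{X/S}$ is not a scheme. So algebraic spaces are unavoidable for both Picard and Albanese varieties, even for families of schemes with such mild fibers. When all singularities are absent, however, projectivity can be dropped, and $X$ need not even be a scheme:

\begin{maintheorem}
{\rm (see Thm.\ \ref{regular})}
Let $S$ be a regular noetherian scheme, and $X\ra S$ be a smooth proper algebraic space with geometrically connected fibers. Then $\Pic_{X/S}$ is a scheme.
\end{maintheorem}

This contains Raynaud's result that torsors under elliptic curves over regular bases are schemes (\cite{Raynaud}, Chapter XIII, 2.6). We do not settle the intermediate cases of smooth schemes over singular bases, or singular fibers over regular bases.

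The idea for the counterexample is to prescribe the Albanese map. We start with a non-schematic torsor $P$ in the style of Raynaud and Zomervrucht, and look for a scheme $X\ra P$ with good fibers over $S$. There are no relatively ample sheaves on $P$, but there are \emph{vector bundles} of fiber degree zero that are unstable on the fibers. We construct such bundles $V_1,\ldots,V_n$ of rank two, and show that the tensor product of any nine of them has many sections that survive on the special fiber. As a consequence, the fiber product $F$ of the $\PP(V_i)$ is a scheme at all points of the special fiber outside a closed set of dimension nine, \emph{however large $n$ is}. We then avoid this set with the zero locus of a section in a vector bundle of fixed rank. Ten very positive summands on the special fiber serve to miss the bad set. Their degree is balanced by many slightly negative summands, whose base locus has large codimension. We have not tried to minimize the dimension of the fibers, which is $5401+19c$.

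\medskip
Here is the plan of the paper. Section \ref{Bundles} contains the construction of the vector bundles, and Section \ref{Lifting} the lifting result for sections of their tensor products. In Section \ref{Intersections} we find the special fiber of our family. In Section \ref{Torsor} we construct the torsor $P$ and transfer the bundles to it. The counterexample is assembled in Section \ref{Nonrep}. The independent Section \ref{Regular} treats regular bases.

\section{Vector bundles on a cone}
\label{Bundles}

Fix an algebraically closed field $k$, of arbitrary characteristic, and an elliptic curve $E\subset\PP^2$ with origin $o=(0:1:0)$, given by a Weierstra\ss{} form
$$
g=y^2z+a_1xyz+a_3yz^2-x^3-a_2x^2z-a_4xz^2-a_6z^3.
$$
The graded ring $R=k[x,y,z]/(g)$ has components $R_d=H^0(E,\O_E(3d\cdot o))$. Its spectrum $T$ is a normal surface, with vertex $0\in T$ and projection $\tau:T\smallsetminus\{0\}\ra E$.

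Throughout, $\O_E(q)$ denotes the invertible sheaf $\O_E(q\cdot o)$ \emph{of degree $q$}. For sheaves on $E\times E$, on $T\times E$, or on schemes over these, $\shF(q)$ is the tensor product with the pull-back of $\O_E(q)$ from the \emph{second} factor. On $E\times E$ we also write $\O(d,q)=\O_E(3d)\boxtimes\O_E(q)$.

Suppose we are given pairwise different points $p_1,\ldots,p_b\in E(k)$ and integers $q,q_1,\ldots,q_b$ with
\begin{equation}
\label{degrees}
q+q_1+\ldots+q_b=0\qquad\text{and}\qquad q-b>q_j+1\quad\text{for all $j$}.
\end{equation}
Let $\Gamma_j\subset E\times E$ be the graph of $t\mapsto p_j-(q_j+1)t$. These curves are pairwise different and have trivial normal sheaf. Choose an integer $d$ with $3d>(q-q_j)(q_j+1)^2$ for all $j$. By Riemann--Roch on $\Gamma_j$ there are non-zero homomorphisms
$$
\beta_j:\O(0,q)\lra\O(d,q_j)(\Gamma_j)|_{\Gamma_j}.
$$
Let $\shV\subset\O(0,q)\oplus\bigoplus_j\O(d,q_j)(\Gamma_j)$ be the sheaf of tuples $(v,v_1,\ldots,v_b)$ with $\beta_j(v)=v_j|_{\Gamma_j}$ for all $j$. It sits in an extension
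\begin{equation}
\label{extension}
0\lra\bigoplus_j\O(d,q_j)\lra\shV\lra\O(0,q)\lra 0,
\end{equation}
and contains $\O(0,q)(-\sum\Gamma_j)$ via $v\mapsto(v,0,\ldots,0)$. This is a version with parameters of the familiar description of subbundles in terms of extension classes supported at points (compare \cite{LN}, Section 1).

Since $d\geq 1$, the K\"unneth formula gives
$$
H^1(E\times E,\O(d,q_j-q))=R_d\otimes H^1(E,\O_E(q_j-q)).
$$
Fix an affine open covering $E=U_1\cup U_2$. Then \eqref{extension} is obtained by gluing the split extensions on $E\times U_1$ and $E\times U_2$ with cocycles in $R_d\otimes\Gamma(U_1\cap U_2,\O_E(q_j-q))$. Regarding the elements of $R_d$ as functions on $T$, the same cocycles define an extension
$$
0\lra\bigoplus_j\O_{T\times E}(q_j)\lra V\lra\O_{T\times E}(q)\lra 0.
$$
We call $V$ a \emph{standard bundle of type $(q;q_1,\ldots,q_b)$}. Away from the vertex it equals $(\tau\times\id)^*\shV$. At the vertex the cocycles vanish, so the restriction to $\{0\}\times E$ is
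\begin{equation}
\label{splitting}
V_0=\O_E(q)\oplus\O_E(q_1)\oplus\ldots\oplus\O_E(q_b).
\end{equation}
The graphs were chosen so that $V$ is generically a translate of a constant bundle:

\begin{proposition}
\label{translate}
There is a dense open set $E^\circ\subset E$ and a vector bundle $V^\flat$ on $E$ such that the restriction of $V$ to $\tau^{-1}(E^\circ)\times E$ is isomorphic to the pull-back of $V^\flat$ along $(s,e)\mapsto e+\tau(s)$.
\end{proposition}

\begin{proof}
Let $K$ be the function field of the first factor of $E\times E$, and $t\in E(K)$ be the generic point. By spreading out, it suffices to show that the bundle $\shV_K$ on $E_K$ is the pull-back, under translation by $t$, of a bundle defined over $k$.

On $E_K$ the graphs become pairwise different rational points $c_j=p_j-(q_j+1)t$, and the $\beta_j$ become surjective. Hence the projection $(v,v_1,\ldots,v_b)\mapsto(v_1,\ldots,v_b)$ gives an exact sequence
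$$
0\lra\O_{E_K}\big(q[o]-\textstyle\sum[c_j]\big)\lra\shV_K\lra\bigoplus_j\O_{E_K}\big(q_j[o]+[c_j]\big)\lra 0.
$$
It splits by the inequalities in \eqref{degrees}. An invertible sheaf on $E_K$ is determined by its degree $\delta$ and the sum in $E(K)$ of a corresponding divisor. It is the pull-back under translation by $t$ of a sheaf defined over $k$ precisely when this sum lies in $E(k)-\delta t$. This is evident for the summands on the right. The sheaf on the left has degree $q-b$, and by \eqref{degrees} its sum is $-\sum c_j=-\sum p_j-(q-b)t$.
\end{proof}

We now fix the bundles to be used. Given an integer $c\geq 2$, put
$$
m=300+c\qquad\text{and}\qquad n=19m.
$$
Choose $n$ different points $p_1,\ldots,p_n\in E(k)$. For each $i$, let $V_i$ be a standard bundle of type $(2;-2)$, formed with the single point $p_i$ and with $d=25$. From now on $\shV_i$ denotes the corresponding bundle on $E\times E$, and $\Gamma_i$ the corresponding graph. The latter is the graph of $t\mapsto t+p_i$, so \emph{the curves $\Gamma_1,\ldots,\Gamma_n$ are pairwise disjoint}.

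Furthermore, let $A$ be a standard bundle of rank $300$ and type
$$
(206m;\ \underbrace{95m,\ldots,95m}_{10},\ \underbrace{-4m,\ldots,-4m}_{289}),
$$
formed with any admissible choice of points and of $d$. The conditions \eqref{degrees} hold because $206+950=4\cdot 289$ and $206m-299>95m+1$.

\section{Lifting of sections}
\label{Lifting}

We keep the notation of the preceding section. Given a vector bundle on a $T$-scheme, we call a section over the fiber at $0\in T$ \emph{liftable} if it is the restriction of a global section. Products, pull-backs and linear combinations of liftable sections are liftable. The first source of such sections is vanishing of cohomology:

\begin{lemma}
\label{easy lifting}
All sections of $V_i(5)$ and of $A(5m)$ over $\{0\}\times E$ are liftable.
\end{lemma}

\begin{proof}
Both bundles are successive extensions of sheaves $\O_{T\times E}(q)$ with $q>0$. These have $H^0=R\otimes H^0(E,\O_E(q))$ and $H^1=0$.
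\end{proof}

The heart of the construction is that certain sections with a \emph{negative} twist lift as well. Let $J\subset\{1,\ldots,n\}$ be a set with nine elements, and put $V_J=\bigotimes_{i\in J}V_i$. By \eqref{splitting}, the restriction of $V_J(-5)$ to $\{0\}\times E$ has the direct summand $\O_E(2)^{\otimes 9}(-5)=\O_E(13)$.

\begin{proposition}
\label{key}
Every section of this summand $\O_E(13)$ is a liftable section of $V_J(-5)$.
\end{proposition}

\begin{proof}
We first work on $E\times E$, with all indices taken from $J$. The bundle $\shV_i$ contains the invertible subsheaves
$$
\shM_i=\O(0,2)(-\Gamma_i)\qquad\text{and}\qquad\shN_i=\O(25,-2).
$$
The surjection $\shV_i\ra\O(0,2)$ has kernel $\shN_i$, and restricts to the canonical inclusion on $\shM_i$. So $\shV_i=\shM_i\oplus\shN_i$ outside $\Gamma_i$. Inside $\shV_J=\bigotimes\shV_i$ consider the subsheaves
$$
\shK_i=\shN_i\otimes\bigotimes_{j\neq i}\shM_j,\qquad
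\shW_i=\shV_i\otimes\bigotimes_{j\neq i}\shM_j,\qquad
\shW=\sum_i\shW_i.
$$
We claim that the projection $\shV_J\ra\O(0,18)$ induces an exact sequence
\begin{equation}
\label{w sequence}
0\lra\bigoplus_i\shK_i\lra\shW\lra\O(0,18)\lra 0.
\end{equation}
The $\shK_i$ map to zero, and their sum is direct because this holds at the generic point. The rest is checked locally. Since the graphs are disjoint, for each point there is an index $h$ and an open neighborhood that meets no $\Gamma_i$ with $i\neq h$. On this neighborhood $\shW_h\ra\O(0,18)$ is surjective with kernel $\shK_h$. For $i\neq h$ we have $\shW_i=\shK_i+\bigotimes_j\shM_j$ there, and the second term lies in $\shW_h$. Thus $\shW=\shW_h+\sum_{i\neq h}\shK_i$, and the claim follows.

Put $C_1=\{o\}\times E$ and $C_2=E\times\{o\}$, and let $\Delta$ be the diagonal. These curves have self-intersection zero, and any two of them have intersection number one. The sheaf $\shK_i(-5)=\O(25,9)(-\sum_{j\neq i}\Gamma_j)$ has numerical class $D=75C_1+9C_2-8\Delta$, with
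$$
D^2=2(675-600-72)=6\qquad\text{and}\qquad D\cdot C_1=1.
$$
So it is an ample sheaf on an abelian surface, and $H^1(E\times E,\shK_i(-5))=0$ (\cite{Mumford}, Section 16). By \eqref{w sequence}, each $\varphi\in H^0(E,\O_E(13))=H^0(E\times E,\O(0,13))$ is the image of a global section $\tilde\varphi$ of $\shV_J(-5)$.

Over $E\times U_\alpha$, $\alpha=1,2$ the chosen splittings decompose $\shV_J(-5)$ into summands $\O(25|I|,13-4|I|)$ indexed by the subsets $I\subset J$. The components of $\tilde\varphi$ therefore lie in
$$
R_{25|I|}\otimes\Gamma(U_\alpha,\O_E(13-4|I|)).
$$
Since $V_i$ and $\shV_i$ are defined by the same cocycles, these components also glue to a section of $V_J(-5)$ over $T\times E$. The component for $I=\varnothing$ is $\varphi$, and all others vanish at the vertex.
\end{proof}

\section{Complete intersections}
\label{Intersections}

Write $\PP(V_i)$ for the bundle of invertible quotients of $V_i$, and form the fiber product
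$$
F_T=\PP(V_1)\times_{T\times E}\ldots\times_{T\times E}\PP(V_n).
$$
Let $H_i$ be the tautological quotient of $V_i$ on $F_T$. We put $H_J=\bigotimes_{i\in J}H_i$ and $L=H_1\otimes\ldots\otimes H_n$, and omit pull-backs from the notation. The fiber $F_0$ over $0\in T$ is a smooth projective variety of dimension $n+1$.

Let $D_i\subset F_0$ be the zero divisor of the composite map $\O_E(2)\subset V_{i,0}\ra H_i$. It is the preimage of a section of the ruled surface $\PP(V_{i,0})$, so any $r$ of these divisors intersect in codimension $r$. Consider the closed sets
\begin{align*}
Z&=\{\xi\in F_0\mid\text{$\xi$ lies on at least $n-8$ of the $D_i$}\},\\
B&=\{\xi\in F_0\mid\text{$\xi$ lies on at least $m$ of the $D_i$}\}.
\end{align*}
Then $Z$ has dimension nine, and $B$ has codimension $m$. The results of Section \ref{Lifting} translate as follows:

\begin{lemma}
\label{supply}
The following holds on $F_0$:
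\begin{enumerate}
\item[(i)] The elements of $H^0(E,V_{i,0}(5))$ give liftable sections of $H_i(5)$. They have no common zero, and define the projection $F_0\ra\PP(V_{i,0})$ followed by a closed embedding into $\PP^9$.
\item[(ii)] If $J$ has nine elements and the closed point $\xi$ lies on no $D_i$ with $i\in J$, then some liftable section of $H_J(-5)$ does not vanish at $\xi$.
\item[(iii)] The bundle $A(5m)$ is generated by liftable sections.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $V_{i,0}(5)=\O_E(7)\oplus\O_E(3)$ is very ample, and $A_0(5m)$ is a sum of invertible sheaves of degree at least $m$. So (i) and (iii) follow from Lemma \ref{easy lifting}. For (ii), note that $\O_E(13)$ is globally generated and that $\O_E(13)\ra H_J(-5)$ is bijective at $\xi$, and apply Proposition \ref{key}.
\end{proof}

\begin{proposition}
\label{special fiber}
There is a liftable section $\sigma_0$ of $A\otimes L$ whose zero scheme $X_0\subset F_0$ is disjoint from $Z$, has codimension $300$ at each of its points, and is smooth outside $B$.
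\end{proposition}

\begin{proof}
Let $W$ be the finite-dimensional vector space of liftable sections of $A\otimes L$. We show that a general element has these properties.

The bundle $A$ contains $\O(95m)^{\oplus 10}$ as a subbundle on $T\times E$. Since $95m=5n$ we have $L(95m)=\bigotimes_iH_i(5)$, which is generated by liftable sections. So the evaluation of $W$ at any closed point of $F_0$ has rank at least ten. As $\dim(Z)=9$, a general element of $W$ has no zero on $Z$.

Next, let $\xi\notin B$ be a closed point. We claim that the liftable sections of $L(-5m)$ generate the first-order jets at $\xi$. Given an index $h$, choose a set $I$ of $m$ indices that contains $h$ and all $i$ with $\xi\in D_i$. Divide the remaining $18m$ indices into $2m$ sets $J$ with nine elements. For each of these take a liftable section of $H_J(-5)$, and for each $i\in I\smallsetminus\{h\}$ a liftable section of $H_i(5)$, all non-zero at $\xi$. Let $u$ be their product. Then
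$$
u\cdot H^0(E,V_{h,0}(5))
$$
consists of liftable sections of $L(5m-10m)=L(-5m)$. One of them does not vanish at $\xi$. By Lemma \ref{supply} (i), the differentials of those that vanish at $\xi$ span the pull-back of the cotangent space of $\PP(V_{h,0})$. For varying $h$ these subspaces span the cotangent space of $F_0$, which proves the claim.

Multiplying with sections of $A(5m)$, we see that $W$ generates the first-order jets of $A\otimes L$ at $\xi$. Hence the elements of $W$ that vanish at $\xi$ with non-surjective differential form a subset of codimension
$$
300+(n+1-300+1)=n+2>\dim(F_0).
$$
For general $\sigma_0$, the scheme $X_0\smallsetminus B$ is therefore smooth of codimension $300$. Finally, each irreducible component of $X_0$ has codimension at most $300<m$, so none of them is contained in $B$.
\end{proof}

We shall see in Section \ref{Nonrep} that $X_0$ is non-empty and connected.

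\section{A non-schematic torsor}
\label{Torsor}

In this section we replace the cone $T$ by a surface $S$ with the same singularity in the \'etale topology, and twist the constant family of elliptic curves by $\tau$. The method is that of Raynaud (\cite{Raynaud}, Chapter XIII, 3.2) and Zomervrucht \cite{Zomervrucht}. We need a variant in which the gluing takes place on a prescribed open set, so that our vector bundles can be glued too.

Choose a dense open set $E^\circ\subset E$ for which Proposition \ref{translate} holds for all of $V_1,\ldots,V_n$ and $A$. Each point of $E$ is a zero of some non-zero linear form in $x,z$. So there is a non-zero homogeneous polynomial $f\in k[x,z]$ of positive degree whose non-vanishing locus $T_f$ lies in $\tau^{-1}(E^\circ)$. The partial derivative $g_y=2yz+a_1xz+a_3z^2$ is non-zero because $E$ is smooth. We define
$$
G=g_y^2f\qquad\text{and}\qquad S=\Spec k[x,y,z]/(g+G),
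$$
and write $0\in S$ for the origin. Note that $G$ is homogeneous and prime to $g$. Put $M=\deg(G)-3$. For $z\neq 0$ the equation of $S$ reads
\begin{equation}
\label{eisenstein}
G(x/z,y/z,1)\cdot z^M+g(x/z,y/z,1)=0.
\end{equation}
As a polynomial in $z$ over $k[x/z,y/z]$ this is primitive, and Eisenstein at the prime defining $E$. Since $z$ does not divide $g+G$, the surface $S$ is integral.

\begin{lemma}
\label{neighborhood}
There is an integral affine scheme $S'$ with \'etale morphisms $S'\ra S$ and $S'\ra T$ over $\Spec k[x,z]$, both of which are isomorphisms over the closed subscheme $f=0$. The two origins have the same preimage $0\in S'$.
\end{lemma}

\begin{proof}
The ring
$$
R'=k[x,z,r,(1+zr)^{-1},(1+2zr)^{-1}]/(r+zr^2-f)
$$
is \'etale over $k[x,z]$. Modulo $f$ we have $r=0$, so $R'/(f)=k[x,z]/(f)$. The substitution
$$
y\longmapsto y+g_yr=(1+2zr)y+(a_1xz+a_3z^2)r
$$
is an automorphism of $R'[y]$, and is the identity modulo $f$. It sends $g$ to $g+g_y^2(r+zr^2)=g+G$. Hence $S\otimes_{k[x,z]}R'\simeq T\otimes_{k[x,z]}R'$. This scheme is normal, being \'etale over $T$. Its closed subscheme $f=0$ is a cone, and thus connected. Let $S'$ be the connected component containing it.
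\end{proof}

In particular $S$ is normal near the origin. The morphisms $S'\ra S$ and $S_f\ra S$ form an \'etale covering, and the complement of the diagonal in $S'\times_SS'$ lies over $S_f$. So a descent datum for this covering amounts to an object over $S'$, an object over $S_f$, and an isomorphism between their pull-backs to $S'_f$. We glue $S'\times E$ to $S_f\times E$ by the translation
$$
\theta:S'_f\times E\lra S'_f\times E,\qquad(s,e)\longmapsto(s,e+\tau(s)),
$$
where $\tau$ also denotes the composite map $S'_f\ra T_f\ra E$. The result is an algebraic space $P$, smooth and proper over $S$, which is a torsor under $E$.

\begin{proposition}
\label{not scheme}
The torsor $P$ has the following properties:
\begin{enumerate}
\item[(i)] Every irreducible closed set $Y\subset P$ that dominates $S$ contains the fiber $P_0$.
\item[(ii)] No open subspace of $P$ that meets $P_0$ is a scheme.
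\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $K\subset K'$ be the function fields of $S$ and $S'$, and $\Omega$ be an algebraic closure of $K'$. The exceptional curve for the blowing-up of $0\in S'$ is a copy of $E$, and defines a valuation $v$ on $K'$. Extend it to $\Omega$. We write $\bar e$ for the specialization of a point $e\in E(\Omega)$, and call it \emph{constant} if it belongs to $E(k)$. For the point $\tau\in E(K')$, the specialization $\bar\tau$ is the generic point of $E$. So no positive multiple of $\bar\tau$ is constant.

We first show that $\bar\varphi$ is constant for each $\varphi\in E(K)$. The coordinates of $S'\ra T$ are $x$, $y+g_yr$, $z$, and $v(g_yr)>v(z)$. So the residues of $x/z,y/z\in K$ are the affine coordinates of $\bar\tau$, and the valuation ring of $v$ dominates the local ring $\Lambda_0$ of $\PP^2$ at the generic point of $E$. By \eqref{eisenstein}, the ring $\Lambda_1=\Lambda_0[z]$ is a discrete valuation ring with field of fractions $K$, and is free of rank $M$ over $\Lambda_0$, with the same residue field. It is dominated by the valuation ring of $v$ as well. Extend $\varphi$ to a section of $E_{\Lambda_1}$, and take the norm to $E_{\Lambda_0}$ of the corresponding invertible sheaf. This gives a $\Lambda_0$-valued point of $\Pic^M_{E/k}\simeq E$ with reduction $M\bar\varphi$. All rational maps from $\PP^2$ to $E$ are constant. Hence $M\bar\varphi$ is constant, and so is $\bar\varphi$.

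Now suppose $Y$ does not contain $P_0$. Then $Y\cap P_0$ is a finite set of closed points, and the generic fiber of $Y$ is a closed point of $P_K=E_K$. Regard it as a divisor, with degree $\mu\geq 1$ and sum $\varphi\in E(K)$. Over $\Omega$ this divisor splits into rational points. Let $e_1,\ldots,e_\mu\in E(\Omega)$ be their coordinates in the chart $S'\times E$. By the definition of $\theta$ we have
$$
\varphi=e_1+\ldots+e_\mu+\mu\tau.
$$
Each $e_j$ extends to a morphism from the spectrum of the valuation ring to $S'\times E$. Since $Y$ is closed and $v$ is centered at the origin, the closed point is mapped to $Y\cap P_0$. So all $\bar e_j$ are constant. Then $\mu\bar\tau$ is constant, contradiction.

(ii) Otherwise there is an affine open subspace $U\subset P$ that meets $P_0$. It is an integral threefold. Choose a function on $U$ that vanishes at some point $\xi$ of the curve $U\cap P_0$, but not identically on this curve. An irreducible component through $\xi$ of its zero set is a surface, which is quasi-finite over $S$ at $\xi$ and thus dominates $S$. Its closure in $P$ does not contain $P_0$, contradicting (i).
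\end{proof}

By Proposition \ref{translate} and the choice of $f$, the pull-back of $V_i$ to $S'\times E$ can be glued along $\theta$ to the constant bundle $V_i^\flat$ on $S_f\times E$, and likewise for $A$. We denote the resulting vector bundles on $P$ by the same letters. Let
$$
F=\PP(V_1)\times_P\ldots\times_P\PP(V_n),
$$
with tautological sheaves $H_i$ and their products $H_J$ and $L$. Then $F$ is smooth and proper over $S$, and there is an identification $F\times_SS'=F_T\times_TS'$ that respects $A$ and the $H_i$. In particular the fiber of $F$ over the origin is $F_0$. Note that we have not glued the twisting sheaves $\O_E(q)$. They will only occur in products where the twists cancel.

\begin{lemma}
\label{transfer}
Let $\shG$ be one of the bundles $A\otimes L$ or $H_J\otimes H_i$. Then each liftable section of $\shG$ over $F_0$ extends to $F$.
\end{lemma}

\begin{proof}
The schemes $S,S',T$ are affine, so flat base-change gives
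$$
H^0(F,\shG)\otimes_{\O(S)}\O(S')=H^0(F_T,\shG)\otimes_{\O(T)}\O(S').
$$
All three origins have residue field $k$. Tensoring with it, we see that $H^0(F,\shG)$ and $H^0(F_T,\shG)$ have the same image in $H^0(F_0,\shG)$.
\end{proof}

Recall that \emph{an algebraic space that is separated and locally quasi-finite over a scheme is a scheme} (\cite{SP}, Tag 03XX). Using this, we see that $F$ behaves very differently from $P$:

\begin{proposition}
\label{schematic}
Each point of $F_0\smallsetminus Z$ has an open neighborhood in $F$ that is a scheme.
\end{proposition}

\begin{proof}
It suffices to treat closed points $\xi$. There is a set $J$ of nine indices with $\xi\notin D_i$ for all $i\in J$, hence a liftable section $u$ of $H_J(-5)$ with $u(\xi)\neq 0$. For each $1\leq i\leq n$, multiply $u$ with a basis of $H^0(E,V_{i,0}(5))$. This gives ten liftable sections of $H_J\otimes H_i$, which we extend to $F$ by Lemma \ref{transfer}. On some open neighborhood $U$ of $\xi$ they define a morphism
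$$
U\lra S\times(\PP^9)^n.
$$
By Lemma \ref{supply} (i), its restriction to $U\cap F_0$ is an embedding. So it is quasi-finite at $\xi$, and quasi-finite everywhere after shrinking $U$. It is also separated, hence $U$ is a scheme.
\end{proof}

\section{Non-representability}
\label{Nonrep}

We use the following notions from \cite{LS}. A \emph{family of para-abelian varieties} is a smooth proper algebraic space $Q\ra S$ whose geometric fibers admit the structure of an abelian variety. Let $X\ra S$ be proper and flat with geometrically integral fibers. A morphism $X\ra Q$ to such a family is an \emph{Albanese map} if for each $s\in S$ it identifies $\Pic^0_{Q_s}$ with the maximal abelian subvariety of $\Pic^0_{X_s}$ (loc.\ cit., Definition 8.1). It is then universal for morphisms from $X$ to families of para-abelian varieties (loc.\ cit., Theorem 10.2), and one writes $Q=\Alb_{X/S}$.

\begin{theorem}
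\label{main}
Let $k$ be an algebraically closed field and $c\geq 2$. There is a normal affine surface $S$ over $k$, a normal integral scheme $X$, and a proper flat morphism $X\ra S$ with the following properties:
\begin{enumerate}
\item[(i)] The geometric fibers are integral normal local complete intersections, smooth outside a closed set of codimension at least $c$.
\item[(ii)] The morphism becomes projective on an \'etale covering of $S$.
\item[(iii)] There is an Albanese map $X\ra\Alb_{X/S}$. Its target is a torsor under an elliptic curve, and is not a scheme.
\item[(iv)] The functor $\Pic_{X/S}$ is not representable by a scheme.
\end{enumerate}
\end{theorem}

For $c\geq 4$ the geometric fibers are also locally factorial, by \cite{SGA2}, Expos\'e XI, Corollary 3.14.

\begin{proof}
Keep the notation of Section \ref{Torsor}. Take $\sigma_0$ as in Proposition \ref{special fiber}, and extend it by Lemma \ref{transfer} to a section $\sigma\in H^0(F,A\otimes L)$. Its zero locus $X\subset F$ is an algebraic space proper over $S$, with fiber $X_0$ over the origin. Write $\pi:X\ra P$ for the projection. We shall repeatedly replace $S$ by an affine open neighborhood of the origin, and first do so to make $S$ normal. By Proposition \ref{not scheme}, the space $P$ never becomes a scheme in this process.

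\medskip
{\bf Step 1:} \emph{After shrinking $S$, the space $X$ is a scheme.}
Let $F^\circ\subset F$ be the largest open subspace that is a scheme. Since $X_0$ is disjoint from $Z$, Proposition \ref{schematic} gives $X_0\subset F^\circ$. The image of $X\smallsetminus F^\circ$ in $S$ is closed and does not contain the origin. After removing it, $X$ is a closed subspace of the scheme $F^\circ$.

\medskip
{\bf Step 2:} \emph{After shrinking $S$, the family is flat, with the stated singularities.}
Since $F_0$ is smooth and $X_0$ has codimension $300$, the local components of $\sigma_0$ form a regular sequence at each point of $X_0$. By \cite{EGAIV}, Theorem 11.3.8, the morphism $X\ra S$ is flat near $X_0$, and the components of $\sigma$ form a regular sequence on the fibers of $F$ there. By properness, we may assume that this holds on all of $X$. The fibers are then local complete intersections, of dimension $n+1-300$ at each point.

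The non-smooth locus of $X\ra S$ is closed, and its fiber over the origin lies in $B$. By semicontinuity of fiber dimension, we may assume that all its fibers have dimension at most $n+1-m$. Its codimension in the fibers of $X$ is thus at least $m-300=c$. By Serre's criterion the geometric fibers are normal.

\medskip
{\bf Step 3:} \emph{The geometric fibers are integral, and $\pi$ is an Albanese map.}
Let $s$ be a geometric point of $S$. The Koszul complex, with terms
$$
\Lambda^jA^\vee\otimes L^{\otimes -j},\qquad 0\leq j\leq 300,
$$
is a resolution of $\O_{X_s}$ on $F_s$. The fibers of $F_s\ra P_s$ are copies of $(\PP^1)^n$, on which $A$ is trivial and $L$ has multidegree $(1,\ldots,1)$. So for $j\geq 1$ the direct images of the $j$-th term vanish in all degrees less than $n$. For $j=0$ the derived direct image is $\O_{P_s}$. As $n-300\geq 2$, we conclude
\begin{equation}
\label{direct images}
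\pi_{s*}\O_{X_s}=\O_{P_s}\qquad\text{and}\qquad R^1\pi_{s*}\O_{X_s}=0.
\end{equation}
Thus $X_s$ is non-empty and connected. Being normal, it is integral. This establishes (i), and it follows that $X$ is normal and integral. Assertion (ii) holds because $F$ is projective over both $S'$ and $S_f$.

By \eqref{direct images} and the projection formula, $\pi_s^*:\Pic_{P_s}\ra\Pic_{X_s}$ is a monomorphism. Its tangent map $H^1(P_s,\O_{P_s})\ra H^1(X_s,\O_{X_s})$ is bijective. Hence the connected group scheme $\Pic^0_{X_s}$ contains the elliptic curve $\Pic^0_{P_s}$ and has a one-dimensional tangent space, so the two coincide. Therefore $\pi$ is an Albanese map, and (iii) follows from Proposition \ref{not scheme}.

\medskip
{\bf Step 4:} \emph{The Picard space is not a scheme.}
The diagonal in $P\times_SP$ defines a morphism $P\ra\Pic_{P/S}$, which is injective on geometric points because the fibers have genus one. By Step 3, the same holds for the composition
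$$
P\lra\Pic_{P/S}\stackrel{\pi^*}{\lra}\Pic_{X/S}.
$$
This morphism is separated and locally of finite type, because $P\ra S$ is so. In particular it is locally quasi-finite. If $\Pic_{X/S}$ were a scheme then $P$ would be a scheme, contradiction.
\end{proof}

The example also shows that no multisection is available to replace a polarization:

\begin{corollary}
\label{multisection}
For the family just constructed, let $U\subset S$ be any open neighborhood of the origin. Then no closed subscheme of $X_U$ is finite and surjective over $U$.
\end{corollary}

\begin{proof}
Some irreducible component of such a subscheme would dominate $S$. The closure of its image in $P$ meets $P_0$ in a finite set, contrary to Proposition \ref{not scheme}.
\end{proof}

\section{Regular base schemes}
\label{Regular}

In this section $S$ denotes a noetherian scheme, and $X\ra S$ a smooth proper algebraic space with geometrically connected fibers. Then $\Pic_{X/S}$ is an algebraic space locally of finite type (\cite{Artin}, Theorem 7.3), and is separated over $S$ (\cite{LS}, Proposition 2.3 and the remark following its proof).

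\begin{theorem}
\label{regular}
If $S$ is regular, then $\Pic_{X/S}$ is a scheme.
\end{theorem}

We shall produce a fiberwise ample sheaf from the determinant of cohomology \cite{KM}. This is the usual way to polarize jacobians and moduli spaces of sheaves (compare \cite{HL}, Chapter 8). In place of hyperplane sections we use the closure of a curve in the generic fiber. It need not be flat over $S$, but its structure sheaf is a perfect complex. Two preparations are needed.

\begin{lemma}
\label{proper pieces}
Suppose $S$ is affine. Then each quasicompact open subspace $U\subset\Pic_{X/S}$ is set-theoretically contained in a closed subspace that is proper over $S$.
\end{lemma}

\begin{proof}
Choose an affine $S$-scheme $Y$ of finite type and an invertible sheaf $\shL$ on $X_Y$ whose classifying map has image $U$. Embed $Y$ as a dense open subscheme in a projective $S$-scheme $\bar Y$, and extend $\shL$ to a coherent sheaf on $X_{\bar Y}$. By the flattening theorem (\cite{RG}, Part I, Theorem 5.7.9) we may assume that the extension is flat over $\bar Y$, after blowing up $\bar Y$ outside $Y$ and passing to the strict transform. Since $X_{\bar Y}\ra\bar Y$ is smooth, the extension is then a perfect complex. Its determinant is an invertible sheaf extending $\shL$, and defines a morphism $\bar Y\ra\Pic_{X/S}$. As $\Pic_{X/S}$ is separated, the image is closed and proper over $S$.
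\end{proof}

In particular, the reduced connected components of the geometric fibers of $\Pic_{X/S}$ are translates of abelian varieties.

\begin{lemma}
\label{curve}
Let $Y$ be a connected smooth proper algebraic space over an algebraically closed field, and $\ell$ be a prime different from the characteristic. There is a finite union of curves $C\subset Y$ such that $H^1(Y,\mu_\ell)\ra H^1(C,\mu_\ell)$ is injective.
\end{lemma}

\begin{proof}
The group $H^1(Y,\mu_\ell)$ is finite, so it suffices to find, for each non-trivial torsor $Y'\ra Y$, a curve on which it stays non-trivial. The space $Y'$ is irreducible. By Chow's Lemma (\cite{Knutson}, Chapter IV, Theorem 3.1) it is the image of a projective variety, so any two of its closed points lie on an irreducible curve. Choose such a curve through two different points in one fiber of $Y'\ra Y$. The torsor is non-trivial on its image.
\end{proof}

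\begin{proof}[Proof of Theorem \ref{regular}]
The problem is local, so we may assume that $S$ is affine and integral, with generic point $\eta$, and that some prime $\ell$ is invertible on $S$.

\medskip
{\bf Step 1:} \emph{We define an invertible sheaf $\Theta$ on $\Pic_{X/S}$.}
Apply Lemma \ref{curve} to the geometric generic fiber, and let $C_\eta\subset X_\eta$ be the reduced image of the resulting curves. Also choose a closed point of $X_\eta$, of degree $\delta\geq 1$. Let $\shF$ and $\shG$ be the structure sheaves of the closures in $X$ of $C_\eta$ and of this point. They are perfect complexes, because $X$ is regular.

For an $S$-scheme $Y$ and an invertible sheaf $\shL$ on $X_Y$, write $\shF_Y$ for the derived pull-back of $\shF$. The complex $R\pr_{Y*}(\shL\otimes\shF_Y)$ is perfect, and its formation commutes with base-change. Denote its rank by $\chi_\shF$ and its determinant by $\lambda_\shF$, and similarly for $\shG$. Put
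$$
\Theta(\shL)=\lambda_\shF^{\otimes-\chi_\shG}\otimes\lambda_\shG^{\otimes\chi_\shF}.
$$
This defines an invertible sheaf on the Picard stack, which is a $\GG_m$-gerbe over $\Pic_{X/S}$. Scalar automorphisms of $\shL$ act with weight $-\chi_\shF\chi_\shG+\chi_\shG\chi_\shF=0$. So it descends to an invertible sheaf $\Theta$ on $\Pic_{X/S}$.

\medskip
{\bf Step 2:} \emph{We compute the restrictions of $\shF$ and $\shG$ to a fiber.}
Fix $s\in S$. Choose a complete discrete valuation ring $\Lambda$ with algebraically closed residue field, and a morphism $\Spec(\Lambda)\ra S$ sending the generic point to $\eta$ and the closed point to $s$. Let $X_0$ now denote the closed fiber of $X_\Lambda$. Let $C_\Lambda\subset X_\Lambda$ be the schematic closure of the base-change of $C_\eta$. It is flat over $\Lambda$, so its closed fiber $C_0$ is purely one-dimensional or empty.

The canonical map $\shF_\Lambda\ra\O_{C_\Lambda}$ is a quasi-isomorphism on the generic fiber. So the cohomology sheaves of its cone are successive extensions of coherent sheaves on $X_0$. For a coherent sheaf $\shM$ on $X_0$, regarded as a sheaf on $X_\Lambda$, the derived restriction to $X_0$ has class $[\shM]-[\shM]=0$ in the Grothendieck group of coherent sheaves on $X_0$. Consequently the derived restriction of $\shF$ has class
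$$
[\O_{C_0}]=\sum_jm_j[\nu_{j*}\O_{C_j}]+(\text{classes of closed points}),
$$
where $\nu_j:C_j\ra X_0$ are the normalizations of the reduced components of $C_0$, and $m_j\geq 1$ are their multiplicities. In the same way, the derived restriction of $\shG$ has the class of a sum of $\delta$ closed points.

\medskip
{\bf Step 3:} \emph{The sheaf $\Theta$ is ample on each reduced connected component $Q$ of $\Pic_{X_0}$.}
Choose a Poincar\'e sheaf $\shP$ on $X_0\times Q$ that is trivial on $\{\xi\}\times Q$ for one closed point $\xi$. It is then algebraically trivial on $\{\xi\}\times Q$ for all closed points. Rank and determinant of cohomology are additive on the Grothendieck group. So $\chi_\shG=\delta$, and the classes of points contribute numerically trivial factors to $\Theta$. The class of $\nu_{j*}\O_{C_j}$ contributes to $\lambda_\shF^{\otimes-1}$, up to numerical equivalence, the pull-back of the theta polarization $\theta_j$ under $r_j:Q\ra\Pic_{C_j}$. Thus
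$$
\Theta|_Q\equiv\delta\sum_jm_j\,r_j^*\theta_j,
$$
and it remains to see that the morphism $Q\ra\prod_j\Pic_{C_j}$ is finite. For this we may assume that $Q$ is the abelian variety $(\Pic^0_{X_0})_\red$.

A point of order $\ell$ in $Q$ gives a non-trivial $\mu_\ell$-torsor on $X_0$. By proper and smooth base-change it extends to $X_\Lambda$, and is non-trivial on the geometric generic fiber. By the choice of $C_\eta$ it is non-trivial on $C_\Lambda$. Again by proper base-change it is non-trivial on $C_{0,\red}$. On this reduced proper scheme we have $H^1(C_{0,\red},\mu_\ell)=\Pic(C_{0,\red})[\ell]$. So the kernel of $Q\ra\Pic_{C_{0,\red}}$ has no point of order $\ell$, and is therefore finite. The kernel of $\Pic_{C_{0,\red}}\ra\prod_j\Pic_{C_j}$ is affine (\cite{BLR}, Section 9.2). Since $Q$ is proper, the composite homomorphism has finite kernel too.

\medskip
{\bf Step 4:} \emph{Conclusion.}
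Let $U\subset\Pic_{X/S}$ be a quasicompact open subspace. By Lemma \ref{proper pieces}, its reduction is open in a closed subspace $Y$ that is proper over $S$. By Step 3, the sheaf $\Theta$ is ample on all fibers of $Y\ra S$. Hence it is relatively ample and $Y$ is a scheme; this is \cite{EGAIII}, Theorem 4.7.1, whose proof via the theorem on formal functions applies to algebraic spaces. So $U_\red$ is a scheme, and by \cite{Rydh}, Corollary 8.2 the same holds for $U$. Such open subspaces cover $\Pic_{X/S}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anantharaman}
S.\ Anantharaman:
Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1.
M\'em.\ Soc.\ Math.\ France 33 (1973), 5--79.

\bibitem{Artin}
M.\ Artin:
Algebraization of formal moduli I.
In: Global Analysis, pp.\ 21--71. Univ.\ Tokyo Press, Tokyo, 1969.

\bibitem{BLR}
S.\ Bosch, W.\ L\"utkebohmert, M.\ Raynaud:
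N\'eron models.
Springer, Berlin, 1990.

\bibitem{FC}
G.\ Faltings, C.-L.\ Chai:
Degeneration of abelian varieties.
Springer, Berlin, 1990.

\bibitem{FGAV}
A.\ Grothendieck:
Les sch\'emas de Picard: th\'eor\`emes d'existence.
S\'eminaire Bourbaki, Exp.\ 232 (1962).

\bibitem{FGAVI}
A.\ Grothendieck:
Les sch\'emas de Picard: propri\'et\'es g\'en\'erales.
S\'eminaire Bourbaki, Exp.\ 236 (1962).

\bibitem{EGAIII}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 11 (1961).

\bibitem{EGAIV}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 28 (1966).

\bibitem{SGA2}
A.\ Grothendieck:
Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2).
North-Holland, Amsterdam, 1968.

\bibitem{HL}
D.\ Huybrechts, M.\ Lehn:
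The geometry of moduli spaces of sheaves. Second edition.
Cambridge Univ.\ Press, Cambridge, 2010.

\bibitem{KM}
F.\ Knudsen, D.\ Mumford:
The projectivity of the moduli space of stable curves I.
Math.\ Scand.\ 39 (1976), 19--55.

\bibitem{Knutson}
D.\ Knutson:
Algebraic spaces.
Lecture Notes in Math.\ 203. Springer, Berlin, 1971.

\bibitem{LN}
H.\ Lange, M.\ S.\ Narasimhan:
Maximal subbundles of rank two vector bundles on curves.
Math.\ Ann.\ 266 (1983), 55--72.

\bibitem{LMB}
G.\ Laumon, L.\ Moret-Bailly:
Champs alg\'ebriques.
Springer, Berlin, 2000.

\bibitem{LS}
B.\ Laurent, S.\ Schr\"oer:
Para-abelian varieties and Albanese maps.
Bull.\ Braz.\ Math.\ Soc.\ 55 (2024), Article 4.

\bibitem{Mumford}
D.\ Mumford:
Abelian varieties.
Oxford Univ.\ Press, London, 1970.

\bibitem{Murre}
J.\ P.\ Murre:
On contravariant functors from the category of preschemes over a field into the category of abelian groups.
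Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 23 (1964), 5--43.

\bibitem{Oort}
F.\ Oort:
Sur le sch\'ema de Picard.
Bull.\ Soc.\ Math.\ France 90 (1962), 1--14.

\bibitem{Raynaud}
M.\ Raynaud:
Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes.
Lecture Notes in Math.\ 119. Springer, Berlin, 1970.

\bibitem{RG}
M.\ Raynaud, L.\ Gruson:
Crit\`eres de platitude et de projectivit\'e.
Invent.\ Math.\ 13 (1971), 1--89.

\bibitem{Rydh}
D.\ Rydh:
Noetherian approximation of algebraic spaces and stacks.
J.\ Algebra 422 (2015), 105--147.

\bibitem{SP}
The Stacks Project Authors:
The Stacks project.
\url{https://stacks.math.columbia.edu}.

\bibitem{Zomervrucht}
W.\ Zomervrucht:
Ineffective descent of genus one curves.
Preprint, arXiv:1501.04304.

\end{thebibliography}

\end{document}
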